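\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Rem}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Recovery and Shadowing\\ of Bistable Lattice Waves behind Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a bistable planar wave on $\Z^d$, $d\ge2$, that runs into a finite set of missing sites. Hoffman, Hupkes and Van Vleck proved that on $\Z^2$ the wave regains its shape under four conditions: its direction is rational, a spectral inequality holds, the obstacle is directionally convex, and no direction of the lattice is pinned. We remove the first two conditions, describe the outcome for obstacles of any shape, and obtain the optimal rate $t^{-(d-1)/2}$. We then show that on $\Z^2$ the fourth condition is necessary as well as sufficient. If any direction is pinned, a finite straight segment keeps an infinite wedge from ever being invaded.
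\end{abstract}

\section{Introduction}

Let $K\subset\Z^d$ be finite, put $\Lambda=\Z^d\setminus K$ and write $\mathcal N=\{\pm e_1,\dots,\pm e_d\}$. Our subject is the lattice differential equation (LDE)
\begin{equation}\label{lde}
\dot u=\Delta_\Lambda u+g(u),\qquad
\Delta_\Lambda u(x)=\sum_{k\in\mathcal N,\ x+k\in\Lambda}\big[u(x+k)-u(x)\big],
\end{equation}
with a bistable nonlinearity such as $g(u)=u(1-u)(u-a)$. When $K$ is empty we write $\Delta$ for $\Delta_\Lambda$. In that case every unit vector $\nu$ carries a planar wave $\Phi(\nu\cdot x+ct)$ connecting $0$ to $1$. We ask what remains of this wave after it has crossed $K$.

\subsection*{Waves around Obstacles}
Berestycki, Hamel and Matano \cite{BHM} answered this question for the PDE in an exterior domain. Hoffman, Hupkes and Van Vleck \cite[Thm.~2.3]{HHV} obtained a lattice version. For $d=2$ they construct an entire solution that converges uniformly to the wave as $t\to\pm\infty$, provided that
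\begin{itemize}
\item[(1)] $\nu$ has rational slope;
\item[(2)] a Melnikov-type spectral inequality (HS) holds;
\item[(3)] $K$ is directionally convex;
\item[(4)] the wave speed is positive in every direction.
\end{itemize}
In \cite[\S9]{HHV} they raise the problems of irrational directions, of star-shaped and general obstacles, and of whether (4) reflects a real obstruction. We settle these problems and show that (2) always holds.

Later work on obstacles includes nonlocal diffusion \cite{BC} and spatially periodic PDEs. For the latter, Sheng \cite{Sheng} recently proved that a pulsating front recovers. He assumes that all directions have nonzero speed and that invasion is complete, and his theorem gives no rate.

\subsection*{Stability of Waves}
Recovery rests on stability under large localized perturbations. For PDEs the phase of the front follows a viscous Hamilton--Jacobi equation; see \cite{MN,RW}. On lattices, stability in rational directions was proved in \cite{HHV15,HHV} and extended to curved fronts by Juki\'c and Hupkes \cite{JH}. These three papers assume (HS). It was verified near the axes and diagonals in \cite{HHV15}, and tested numerically in other directions.

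\subsection*{Pinning}
On a lattice the speed can vanish in some directions and be positive in others \cite{CMV,HM}. A wave that moves freely may therefore be unable to fill in the region behind an obstacle. We prove that in the plane this happens for some obstacle whenever there is a pinned direction. That direction may be irrational, and $g$ may lie exactly at its depinning threshold.

\subsection*{The Program}
Our barriers use the correctors introduced in \cite{HHV}, the squeezing technique of \cite{FM}, and the Cole--Hopf transform as in \cite{MN,JH}. We let the phase depend on a continuous transverse variable, which makes rationality irrelevant. The transverse diffusion matrix is then written as a sum of squares, in the manner familiar from periodic homogenization. A touching argument replaces the expanding sub-solutions of \cite[\S4]{HHV}.

Shadows are built from two standing waves anchored on the obstacle. To glue them we need a strict super-solution along a pinned interface that may be only marginally stable. We obtain it from a dichotomy for the decay rate of a Green's function. The subadditive approach to such rates comes from the theory of random potentials; see \cite{Zer}.

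\subsection*{Organization}
The results are stated in \S2, and \S3 collects tools. Stability is treated in \S4, the entire solution in \S5 and its limit in \S6. These are combined in \S7. Shadows are constructed in \S8, and \S9 lists what remains open. The letter $C$ denotes positive constants that may change from line to line.

\section{Main Results}

\subsection{Homogeneous Lattice}
The following condition is in force throughout.
\begin{itemize}
\item[(Hg)] The function $g$ is $C^2$. For some $a\in(0,1)$ it is positive on $(-\infty,0)\cup(a,1)$ and negative on $(0,a)\cup(1,\infty)$. Moreover $g'(0)<0$, $g'(1)<0$ and $g'(a)>0$.
\end{itemize}
The last inequality is not listed in \cite{HHV}. We include it only in order to quote \cite{MP}, on which \cite{HHV} also relies.

By \cite[Thm.~2.1]{MP}, for each unit vector $\omega$ there is a unique speed $c_\omega$ for which
\begin{equation}\label{mfde}
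c_\omega\Phi_\omega'(\xi)=\sum_{k\in\mathcal N}\big[\Phi_\omega(\xi+\omega\cdot k)-\Phi_\omega(\xi)\big]+g(\Phi_\omega(\xi))
\end{equation}
has a nondecreasing solution with $\Phi_\omega(-\infty)=0$ and $\Phi_\omega(\infty)=1$. We say that $\omega$ \emph{propagates} if $c_\omega>0$ and is \emph{pinned} if $c_\omega=0$. A pinned profile may jump. We take it right-continuous, so that \eqref{mfde} holds everywhere.

If $c_\omega\ne0$, multiplying \eqref{mfde} by $\Phi_\omega'$ and integrating gives $c_\omega\int(\Phi_\omega')^2=\int_0^1g$. Thus, once one direction propagates, every direction propagates or is pinned.

From now on we fix a propagating direction $\nu$, rational or not, and write
\[
c=c_\nu,\qquad\Phi=\Phi_\nu,\qquad\xi=\nu\cdot x+ct,\qquad y=x-(\nu\cdot x)\nu,\qquad m=d-1 .
\]

\begin{prop}\label{p:HS}
For $d=2$, condition (HS) of \cite{HHV} holds in every rational propagating direction.
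\end{prop}

\begin{thm}\label{t:stab}
Let $u$ solve $\dot u=\Delta u+g(u)$ on $\Z^d$ with $u(x,0)-\Phi(\nu\cdot x)\to0$ as $|x|\to\infty$. Then $\sup_x|u(x,t)-\Phi(\xi)|\to0$ as $t\to\infty$. If the initial perturbation decays exponentially, this supremum is $O(t^{-m/2})$.
\end{thm}

\subsection{Obstructed Lattice}
We always assume the first of the following two conditions.
\begin{itemize}
\item[(HK1)] $K$ is finite and nonempty, and $\Lambda$ is connected.
\item[(HK2)] There are a unit vector $\omega$ and $s\in\R$ such that $|\omega\cdot x'-s|\le|\omega\cdot x-s|$ whenever $x'\in K$ and $x\in\Lambda$ are neighbours.
\end{itemize}
Condition (HK2) is the directional convexity of \cite{HHV}. The natural lattice version of star-shapedness asks that $|x'-x_0|\le|x-x_0|$ for all such pairs and some $x_0\in\R^d$. Since neighbours differ in one coordinate only, this implies (HK2) with $\omega=e_1$.

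We call $\nu$ \emph{screened} if it lies in a closed convex cone $\mathcal C\ne\R^d$ such that every unit vector in $\partial\mathcal C$ is pinned. This cannot happen if all directions propagate. For $d\ge3$ it cannot happen if only countably many directions are pinned, because a countable set does not disconnect the sphere.

\begin{thm}\label{t:main}
There is exactly one entire solution $U$ of \eqref{lde} with $\sup_x|U(x,t)-\Phi(\xi)|\to0$ as $t\to-\infty$. It satisfies $0<U<1$ and $\dot U>0$, and it increases to a stationary solution $U_\infty$. Furthermore:
\begin{itemize}
\item[(i)] If $\nu$ is not screened, then $U_\infty(x)\to1$ as $|x|\to\infty$.
\item[(ii)] If $U_\infty(x)\to1$ as $|x|\to\infty$, then for some $\mu>0$
\begin{equation}\label{rate}
|U(x,t)-\Phi(\xi)|\le C\big(t^{-m/2}+e^{-\mu|x|}\big),\qquad x\in\Lambda,\quad t\ge1 .
\end{equation}
In addition, $\sup_x|U-\Phi(\xi)U_\infty|\to0$ as $t\to\infty$, and $\sup_t|U-\Phi(\xi)|\to0$ as $|x|\to\infty$.
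\item[(iii)] If, in the setting of (ii), (HK2) holds with a propagating $\omega$, then $U_\infty\equiv1$.
\item[(iv)] If $U_\infty\equiv1$, then $\sup_x|U(x,t)-\Phi(\xi)|\le Ct^{-m/2}$ for $t\ge1$.
\end{itemize}
\end{thm}

The exponent cannot be improved, in any direction or dimension.

\begin{thm}\label{t:sharp}
Let $K=\{x\in\Z^d:|\nu\cdot x|\le1,\ |y|\le N\}$ with $N$ sufficiently large. Then
\[
\liminf_{t\to\infty}\ t^{m/2}\sup_{|x|\ge ct/2}\big[\Phi(\xi)-U(x,t)\big]>0 .
\]
\end{thm}

For $\nu=e_1$ this obstacle satisfies (HK2). Our last result identifies the exact condition for recovery in the plane.

\begin{thm}\label{t:iff}
Let $d=2$. The following statements are equivalent.
\begin{itemize}
\item[(a)] Every direction propagates.
\item[(b)] For every obstacle, $U_\infty(x)\to1$ as $|x|\to\infty$.
\item[(c)] For every obstacle satisfying (HK2), $\sup_x|U-\Phi(\xi)|\to0$ as $t\to\infty$.
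\end{itemize}
If (a) fails, there are linearly independent pinned directions $\omega,\omega'$ and an obstacle $K$, consisting of finitely many lattice points on one line, for which
\begin{equation}\label{shadow}
\sup_{t\in\R}U(x,t)\to0\qquad\text{as }\max\{\omega\cdot x,\ \omega'\cdot x\}\to-\infty .
\end{equation}
\end{thm}

The last alternative does occur. Take $a=0.1$, $\min_{[0,a]}g=g(a_*)=-1$ with $a_*\in(0,a)$, and $g>2$ on $[0.11,0.9]$. The function equal to $1$ for $e_1\cdot x\ge1$ and to $a_*$ elsewhere is a stationary super-solution, so $e_1$ does not propagate. A standing diagonal wave would give a sequence $u_j$ increasing from $0$ to $1$ with
\[
2(u_{j+1}-u_j)-2(u_j-u_{j-1})+g(u_j)=0 .
\]
No $u_j$ could lie in $[0.11,0.9]$. At the last $u_j<0.11$ the left side would then be at least $1.58-0.22-1>0$. Since $\int_0^1g>0$, the diagonal propagates, and so $e_1$ is pinned.

\section{Preliminaries}

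We use the following facts from \cite[Thms.~2.1, 2.2 and 4.1]{MP}; see also \cite[\S\S2--3]{HHV}. The profile $\Phi$ is $C^2$, converges exponentially to its limits, and satisfies $\Phi'>0$ and $|\Phi''|\le C\Phi'$. In particular,
\begin{equation}\label{shift}
\Phi'(\xi+\sigma)\le e^{C|\sigma|}\Phi'(\xi).
\end{equation}
With $\sigma_k=\nu\cdot k$, the operator
\[
\Lc p=-cp'+\sum_{k\in\mathcal N}\big[p(\cdot+\sigma_k)-p\big]+g'(\Phi)p,\qquad \Lc:W^{1,\infty}(\R)\to L^\infty(\R),
\]
annihilates $\Phi'$ and has range $\{f:\int\Psi f=0\}$. Here $\Psi>0$ is continuous and integrable, and $\int\Psi\Phi'=1$.

Fix small $\gamma,\delta_0\in(0,1)$ such that $g'\le-5\gamma$ on the disjoint intervals
\[
I_0=[-5\delta_0,5\delta_0],\qquad I_1=[1-5\delta_0,1+5\delta_0],
\]
and such that $\Phi(-ct)+1-\Phi(ct)\le Ce^{-2\gamma t}$ for $t\ge0$. Choose $\xi_0$ with $\Phi(-\xi_0)\le\delta_0$ and $\Phi(\xi_0)\ge1-\delta_0$. There is then a constant $Q$ with
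\begin{equation}\label{FM}
g'(\Phi(\eta)+r)\le Q\,\Phi'(\eta)\mathbf 1_{|\eta|\le\xi_0}-5\gamma,\qquad\eta\in\R,\quad|r|\le4\delta_0 .
\end{equation}
Finally, fix $\mu_0>0$ with $2d(e^{\mu_0}-1)\le\gamma$. If $0\le\mu\le\mu_0$ and $f$ is $1$-Lipschitz, then
\begin{equation}\label{weight}
\sum_{k\in\mathcal N}\big|e^{-\mu f(x+k)}-e^{-\mu f(x)}\big|\le\gamma e^{-\mu f(x)} .
\end{equation}

Write $\J_\Lambda[u]=\dot u-\Delta_\Lambda u-g(u)$ and $\J=\J_{\Z^d}$. Let $\partial\Lambda$ be the set of sites of $\Lambda$ with a neighbour in $K$.

We use the comparison principle in the form of \cite[Prop.~3.1]{HHV}. Let $u,v$ be bounded and Lipschitz in time, with $u\le v$ initially. If $\J_\Lambda[u]\le0\le\J_\Lambda[v]$ wherever $u>v$, then $u\le v$ at all later times. This is Gronwall's inequality for $\sup_x(u-v)_+$. It applies equally to linear equations, and on a subset if the order is known at the adjacent sites. On a connected set, two distinct ordered solutions are strictly ordered.

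\begin{lem}\label{l:max}
(i) If $w:\Z^d\to\R$ is bounded above and $\Delta w\ge\gamma w$ wherever $w>0$, then $w\le0$.

(ii) Let $u,v$ be bounded on $\Lambda\times(-\infty,T]$ with $\J_\Lambda[u]\le0\le\J_\Lambda[v]$. Suppose that wherever $u>v$, the two values lie both in $I_0$ or both in $I_1$. Then $u\le v$.
\end{lem}
\begin{proof}
For (i), evaluate along a maximizing sequence, on which $\limsup\Delta w\le0$. For (ii), the function $w=u-v$ obeys $\dot w\le\Delta_\Lambda w-5\gamma w$ wherever it is positive. Hence $w(t)\le Ce^{-5\gamma(t-t_0)}$ for all $t_0\le t$, and we let $t_0\to-\infty$.
\end{proof}

\section{Large Disturbances}

This section proves the following result, together with Proposition \ref{p:HS} and Theorem \ref{t:stab}. Put $\delta=\min\{\delta_0,c/(4Q)\}$. Let $\Omega$ be either $\Z^d$ or $\{x\in\Z^d:|x|>R\}$, and let $\Omega'$ be the set of sites outside $\Omega$ that have a neighbour in $\Omega$. Given $\mu\in(0,\mu_0]$, put $\zeta=0$ and $R=0$ in the first case, and $\zeta(x)=\delta e^{-\mu(|x|-R)}$ in the second.

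\begin{prop}\label{p:relax}
Let $t_0\ge0$, and let $u:(\Omega\cup\Omega')\times[t_0,\infty)\to[-\delta/2,1+\delta/2]$ satisfy $\J[u]=0$ on $\Omega$ and $u\ge1-\delta/2$ on $\Omega'$.
\begin{itemize}
\item[(i)] If $\Omega=\Z^d$ and $u-\Phi(\xi)\to0$ as $|x|\to\infty$ for each $t$, then $\sup_x|u-\Phi(\xi)|\to0$ as $t\to\infty$.
\item[(ii)] If $|u-\Phi(\xi)|\le Ce^{Lt-\mu|x|}$ for some $L$, then $|u-\Phi(\xi)|\le Ct^{-m/2}+\zeta$ on $\Omega$ for large $t$.
\end{itemize}
\end{prop}

\subsection{The correctors}

\begin{lem}\label{l:tail}
Let $f$ be continuous with $|f|\le C(\Phi')^{2/3}$ and $\int\Psi f=0$. Then $\Lc p=f$ has a $C^1$ solution with $|p|+|p'|\le C(\Phi')^{2/3}$.
\end{lem}
\begin{proof}
Take a bounded solution $p$ and put $h=(\Phi')^{2/3}$. From $r^{2/3}-1\le\frac23(r-1)$ and $\Lc\Phi'=0$ we get $\Lc h\le\frac13g'(\Phi)h$. Thus $\Lc h\le-\gamma h$ for $|\xi|\ge\xi_0$.

For large $C'$, the functions $w=\pm p-C'h$ are nonpositive on $[-\xi_0,\xi_0]$ and satisfy $\Lc w\ge0$ elsewhere. If $\sup w>0$, choose $\xi_j$ with $w(\xi_j)\to\sup w$ and $w'(\xi_j)\to0$. Then $\limsup\Lc w(\xi_j)\le-5\gamma\sup w<0$, which is impossible. So $|p|\le C'h$, and the equation together with \eqref{shift} bounds $p'$.
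\end{proof}

Write $k_\perp=k-\sigma_k\nu$ and $f_k=f(\cdot+\sigma_k)$. We define a vector $b\in\nu^\perp$, a symmetric matrix $A$ on $\nu^\perp$, and functions $p,q$ by
\begin{equation}\label{corr}
\begin{aligned}
\Lc p&=b\,\Phi'-\sum_kk_\perp\Phi'_k,\\
\Lc q&=A\,\Phi'-\operatorname{Sym}\Big(\sum_k\big[\tfrac12k_\perp\otimes k_\perp\,\Phi_k'+k_\perp\otimes p_k\big]-b\otimes p\Big).
\end{aligned}
\end{equation}
Here $b$ and $A$ are chosen to make the right sides orthogonal to $\Psi$. The functions $p$ and $q$ are supplied componentwise by Lemma \ref{l:tail}.

\begin{lem}\label{l:pos}
The matrix $A$ is positive definite. More precisely, for $\tau\in\nu^\perp$ and $\chi=\tau\cdot p/\Phi'$,
\begin{equation}\label{squares}
\tau\cdot A\tau=\frac12\sum_k\int_\R\Psi\,\Phi_k'\,\big(\tau\cdot k+\chi_k-\chi\big)^2\,d\xi .
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{l:tail} we have $\Phi'\chi^2\in W^{1,\infty}$. Using $\Lc\Phi'=0$, one checks that
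\[
\Lc(\Phi'\chi^2)=2\chi\,\Lc(\Phi'\chi)+\sum_k\Phi_k'(\chi_k-\chi)^2 .
\]
Integrating against $\Psi$ and using the equation for $p$, we find
\[
\frac12\sum_k\int\Psi\Phi'_k(\chi_k-\chi)^2=\int\Psi\chi\Big[\sum_k(\tau\cdot k)\Phi_k'-(\tau\cdot b)\Phi'\Big].
\]
On the other hand, the definition of $A$ reads
\[
\tau\cdot A\tau=\int\Psi\Big[\sum_k\tfrac12(\tau\cdot k)^2\Phi'_k+\sum_k(\tau\cdot k)\Phi_k'\chi_k-(\tau\cdot b)\Phi'\chi\Big].
\]
Writing $\chi_k=(\chi_k-\chi)+\chi$ here gives \eqref{squares}.

Suppose that \eqref{squares} vanishes for some $\tau\ne0$. Then $\chi(\xi+\nu\cdot k)-\chi(\xi)=-\tau\cdot k$ for all $\xi$ and $k\in\mathcal N$. Hence $\chi(\nu\cdot x)-\chi(0)=-\tau\cdot x$ for all $x\in\Z^d$. Along lattice points close to the ray $\R_+\tau$, the number $\nu\cdot x$ stays bounded while $\tau\cdot x\to\infty$. This contradicts the continuity of $\chi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:HS}]
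Let $\nu$ be a positive multiple of $(\sigma_h,\sigma_v)\in\Z^2$ and put $\tau=(\sigma_v,-\sigma_h)$. Up to a rescaling of $\xi$, the operators of \cite{HHV} arise from $\Lc$ by multiplying the $k$-th shift by $e^{i\varpi\tau\cdot k}$, with $\varpi\in\R$. Condition (HS) asks that their $C^2$ branch of eigenvalues with $\lambda(0)=0$ has $\lambda''(0)<0$.

Expanding the eigenvalue problem to first order gives $\lambda'(0)=i\tau\cdot b$ and, after normalization, the eigenfunction $\Phi'+i\varpi\,\tau\cdot p+O(\varpi^2)$. Pairing the second order terms with $\Psi$ gives $\lambda''(0)=-2\tau\cdot A\tau$, which is negative by Lemma \ref{l:pos}.
\end{proof}

\subsection{The phase profile}
For $Y\in\nu^\perp$ and $s\ge1$, put $|Y|_A^2=Y\cdot A^{-1}Y$ and
\[
\Hc=\partial_s-A:\nabla^2,\qquad
\Gamma=s^{-m/2}e^{-|Y|_A^2/(4s)},\qquad
P=s^{-m/2}\big(1+|Y|_A^2/s\big)^{-m}.
\]
Note that $\Hc\Gamma=0$. We call a smooth function $w(Y,s)$ \emph{admissible} if $\inf w>-1$ and, for some $c_w,C_w>0$,
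\[
\Hc w\ge c_ws^{-5/4}P,\qquad|\partial_s^i\nabla^jw|\le C_ws^{-i-j/2}P\quad(2i+j\le4).
\]
The ratio $\Hc(s^{-1/4}P)/(s^{-5/4}P)$ is a continuous function of $Y/\sqrt s$ that tends to $m/2-1/4\ge1/4$ at infinity. Hence $\Hc(s^{-1/4}P)\ge s^{-5/4}(P/8-C_1\Gamma)$ for some $C_1>0$. It follows that
\[
w_0=s^{-1/4}P+4C_1(2-s^{-1/4})\Gamma
\]
is admissible, as are its positive multiples. Also $w_0(\cdot,1)\ge P(\cdot,1)$.

\subsection{The Ansatz}
Take an admissible $w$, constants $\kappa,\kappa_0,\eps>0$ and $\rho_1\ge0$, and a time $t_1$. For $t\ge t_1$ define
\[
s=1+\eps^2(t-t_1),\qquad Y=\eps\big(y+b(t-t_1)\big),\qquad
\Theta=\kappa^{-1}\log(1+w),\qquad\theta(y,t)=\Theta(Y,s),
\]
\[
E=\eps^{5/2}s^{-5/4}P(Y,s),\qquad\rho=\rho_1e^{-\gamma(t-t_1)},\qquad
Z=Q\int_{t_1}^t\rho,\qquad z=\kappa_0|\nabla\theta|^2+E+\rho .
\]
With $\eta=\xi\pm(\theta+Z)$, our barriers are
\[
W^\pm=\Phi(\eta)\pm\big[\nabla\theta\cdot p(\eta)+\nabla^2\theta:q(\eta)+z\big].
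\]

\begin{lem}\label{l:barrier}
There are $\kappa,\kappa_0,\rho_0>0$, depending only on $g$ and $\nu$, with the following property. Let $w$ be admissible and $r\in(0,1]$. If $\eps$ is small, depending only on $w$ and $r$, then for all $t_1$ and $\rho_1\in[0,\rho_0]$ we have
\begin{itemize}
\item[(i)] $\pm\J[W^\pm]\ge\gamma E$;
\item[(ii)] $W^+\ge\Phi(\xi+\theta-rP)+E/2+\rho$ and $W^-\le\Phi(\xi-\theta+rP)-E/2-\rho$;
\item[(iii)] $|W^\pm-\Phi(\eta)|\le\rho+C\eps s^{-1/2}P$, with $C$ depending on $w$.
\end{itemize}
\end{lem}
\begin{proof}
We treat $W^+$; the signs are simply reversed for $W^-$. The function $\Theta$ obeys derivative bounds of the same form as $w$. This gives (iii).

In what follows, the constants in $O(\cdot)$ depend only on $g$ and $\nu$. We write $\Rem$ for any term bounded by $C(\eps^3s^{-3/2}P+\eps\rho)$, where $C$ may also depend on $w,\kappa,\kappa_0$. In particular $|\Rem|\le C\eps^{1/2}z$. Since $P$ changes by a bounded factor when $Y$ moves by at most one, we have
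\[
\theta(y+k_\perp)-\theta(y)=k_\perp\cdot\nabla\theta+\tfrac12\nabla^2\theta:k_\perp\otimes k_\perp+\Rem .
\]
Moreover $\theta_t=b\cdot\nabla\theta+\eps^2\Theta_s$ and $\nabla\theta_t=(\nabla^2\theta)b+\Rem$. Evaluating all profiles at $\eta(x,t)$, Taylor's formula yields
\begin{align*}
(W^+-z)(x+k)&=\Phi_k+\nabla\theta\cdot(k_\perp\Phi_k'+p_k)\\
&\qquad+\nabla^2\theta:\big(\tfrac12k_\perp\otimes k_\perp\Phi_k'+k_\perp\otimes p_k+q_k\big)+O(|\nabla\theta|^2)+\Rem,\\
\partial_t(W^+-z)&=\Phi'\,(c+\theta_t+\dot Z)+c\nabla\theta\cdot p'+\nabla^2\theta:(b\otimes p+cq')+O(|\nabla\theta|^2)+\Rem,\\
g(W^+)&=g(\Phi)+g'(\Phi)\big(\nabla\theta\cdot p+\nabla^2\theta:q+z\big)+O(|\nabla\theta|^2+z^2)+\Rem .
\end{align*}
We also have $z_t-\Delta z=-\gamma\rho+\Rem$. By \eqref{mfde} and \eqref{corr}, these expansions combine to give
\begin{equation}\label{resid}
\J[W^+]\ge\Phi'\,\big(\eps^2\Hc\Theta+\dot Z\big)-g'(\Phi)z-\gamma z-C_0|\nabla\theta|^2-C_0z^2-C\eps^{1/2}z,
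\end{equation}
where $C_0\ge1$ depends only on $g$ and $\nu$.

Let $a_0>0$ be the least eigenvalue of $A$, and choose
\[
\kappa_0=C_0/\gamma,\qquad\kappa=Q\kappa_0/a_0,\qquad\rho_0=\gamma/(2C_0).
\]
The identity
\[
\Hc\Theta=\frac{\Hc w}{\kappa(1+w)}+\kappa\,\nabla\Theta\cdot A\nabla\Theta
\]
shows that $\eps^2\Hc\Theta\ge Q(E+\kappa_0|\nabla\theta|^2)$ for small $\eps$. Hence $\eps^2\Hc\Theta+\dot Z\ge Qz$. By \eqref{FM}, the first two terms on the right of \eqref{resid} add up to at least $5\gamma z$. For small $\eps$ each of the other four is at least $-\gamma z$. This proves (i).

Finally, \eqref{shift} gives $\Phi(\eta)-\Phi(\eta-rP)\ge c_1rP\,\Phi'(\eta)$ for some $c_1>0$. Lemma \ref{l:tail} and Young's inequality give
\[
|\nabla\theta\cdot p+\nabla^2\theta:q|\le C\eps s^{-1/2}P\,(\Phi')^{2/3}\le c_1rP\,\Phi'+C\eps^3s^{-3/2}P .
\]
The last term is at most $E/2$ for small $\eps$, and (ii) follows.
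\end{proof}

\subsection{Relaxation to the wave}

\begin{proof}[Proof of Proposition \ref{p:relax}]
We first trap $u$ between two translates of the wave. A continuous analogue of this step appears in \cite[\S4]{Sheng}. Put $z_0=\delta e^{-\gamma(t-t_0)}+\zeta$. For large $M$, define $Z_0$ by $Z_0(t_0)=0$ and
\[
\dot Z_0=Q\delta\Big(e^{-\gamma(t-t_0)}+\min\big\{1,\ e^{-\mu(ct/2-M-\xi_0-R)}\big\}\Big)\le c/2 .
\]
Consider $V^\pm=\Phi(\eta)\pm z_0$ with $\eta=\xi\pm(M+Z_0)$. If $|\eta|\le\xi_0$, then $|x|\ge ct/2-M-\xi_0$, and so $\dot Z_0\ge Qz_0$ at such points of $\Omega$. By \eqref{FM} and \eqref{weight} we get $\pm\J[V^\pm]\ge0$ on $\Omega$.

For large $M$ we have $V^-\le u\le V^+$ at $t=t_0$. The same holds on $\Omega'$, where $\zeta\ge\delta$. Since $Z_0$ is bounded, there is $M_1$ with
\begin{equation}\label{trap}
\Phi(\xi-M_1)-z_0\le u\le\Phi(\xi+M_1)+z_0 .
\end{equation}
Now take $w=\beta w_0$, with $\beta$ so large that $\Theta(Y,1)\ge M_1+1$ for $|Y|\le1$. Choose $r\in(0,1]$ with $\Theta(\cdot,1)\ge rP(\cdot,1)$.

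(i) Given $\rho_1\in(0,\rho_0]$, choose $t_1$ with $\delta e^{-\gamma(t_1-t_0)}\le\rho_1$. Then choose $\eps$ so small that $|u-\Phi(\xi)|\le\rho_1$ for $t=t_1$ and $|y|\ge1/\eps$. By \eqref{trap} and Lemma \ref{l:barrier}(ii), we have $W^-\le u\le W^+$ at $t_1$, and hence afterwards. Therefore $\limsup_{t\to\infty}\sup_x|u-\Phi(\xi)|\le C\rho_1$, with $C$ independent of $\rho_1$.

(ii) Take $\rho_1=0$ and $\eps=t_1^{-2}$, with $t_1$ large. We compare $u$ with $W^\pm\pm\zeta$ on $\Omega$.

Consider first $t=t_1$. For $|y|\le t_1^2$ we have $\theta-rP\ge M_1$ and $E/2\ge t_1^{-5}/C\ge\delta e^{-\gamma(t_1-t_0)}$, so \eqref{trap} gives the required order. For $|y|>t_1^2$ we have $\theta\ge rP$ and $Ce^{Lt_1-\mu|y|}\le E/2$, so the order follows from the hypothesis. On $\Omega'$, Lemma \ref{l:barrier}(iii) gives $W^--\zeta\le1-\delta/2$ and $W^++\zeta\ge1+\delta/2$ for all $t\ge t_1$.

By Lemma \ref{l:barrier}(i), \eqref{FM} and \eqref{weight},
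\[
\pm\J[W^\pm\pm\zeta]\ge\gamma E-C\zeta\,\mathbf 1_{|\eta|\le\xi_0}.
\]
Where $|\eta|\le\xi_0$ we have $|x|\ge(ct+|y|)/2-C$, and therefore $\zeta\le Ce^{-\mu(ct+|y|)/2}$. On the other hand, $E\ge C^{-1}t_1^{-5}(1+t+|y|)^{-C}$. These constants do not depend on $t_1$, so the right side above is nonnegative for $t\ge t_1$ once $t_1$ is large.

Thus $W^--\zeta\le u\le W^++\zeta$. The claim follows because $|W^\pm-\Phi(\xi)|\le CP\le Cs^{-m/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Comparison with spatially constant solutions shows that $u$ is bounded and eventually takes values in $[-\delta/2,1+\delta/2]$. Linear comparison gives $|u-\Phi(\xi)|\le e^{Lt}e^{t\Delta}|u(\cdot,0)-\Phi(\nu\cdot\,)|$ for some $L$. The hypotheses of Proposition \ref{p:relax} follow.
\end{proof}

\section{The Entire Solution}

\begin{prop}\label{p:entire}
The solution $U$ of Theorem \ref{t:main} exists, is unique, and satisfies $0<U<1$ and $\dot U>0$. There are $\mu\in(0,\mu_0]$, $L>\gamma$ and $C$, depending on $K$ only through an upper bound for $\max_K\nu\cdot x$, such that
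\begin{equation}\label{local}
|U(x,t)-\Phi(\xi)|\le Ce^{\max\{\gamma t,\,Lt\}-\mu\dist(x,K)},\qquad x\in\Lambda,\quad t\in\R .
\end{equation}
\end{prop}
\begin{proof}
Put $z=e^{\gamma t-\mu\dist(x,K)}$, $\theta=2Qz/\gamma$ and $V^\pm=\Phi(\xi\pm\theta)\pm z$. For $t\ll0$ we have $|\theta(x+k)-\theta(x)|\le C\mu\theta\le1$. Using \eqref{shift}, \eqref{FM} and \eqref{weight}, we obtain for small $\mu$
\[
\pm\J[V^\pm]\ge\big[(\gamma-C\mu)\theta-Qz\big]\Phi'(\xi\pm\theta)+5\gamma z\ge5\gamma z .
\]
Replacing $\J$ by $\J_\Lambda$ affects only $\partial\Lambda$. There it costs at most $\gamma z+Ce^{2\gamma t}$, while $z=e^{\gamma t-\mu}$. Hence $\pm\J_\Lambda[V^\pm]\ge0$ for $t\le-T$, with $T$ large.

The solutions that equal $\Phi(\xi)$ at $t=-j$ take values in $[0,1]$ and lie between $V^-$ and $V^+$ up to time $-T$. A subsequence converges locally, as $j\to\infty$, to an entire solution $U$ that satisfies \eqref{local} for $t\le-T$. The difference $U-\Phi(\xi)$ solves a linear equation with bounded coefficients and a bounded source supported on $\partial\Lambda$. Comparison with a multiple of $e^{Lt-\mu\dist(x,K)}$ extends \eqref{local} to $t\ge-T$.

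Now let $U_1,U_2$ be solutions with the prescribed limit at $-\infty$, and let $h>0$. For $t\ll0$, the inequality $U_1(x,t)>U_2(x,t+h)$ forces $\Phi(\xi+ch)-\Phi(\xi)$ to be small, and so $|\xi|>\xi_0$. Both values then lie in $I_0$ or both in $I_1$. Lemma \ref{l:max}(ii) gives $U_1(t)\le U_2(t+h)$ for $t\ll0$, and hence for all $t$.

Letting $h\to0$ proves uniqueness, and taking $U_1=U_2$ proves $\dot U\ge0$. The function $\dot U$ solves a linear equation on the connected set $\Lambda$ and is not identically zero at any time. So $\dot U>0$, and therefore $0<U<1$.
\end{proof}

\section{Various Limits}

By monotonicity, $U$ converges pointwise to a stationary solution $U_\infty$ with values in $(0,1]$. Since $U_\infty\ge U$, we have $U_\infty\ge1-\delta_0$ on a half-space $\{\nu\cdot x\ge C\}$.

\begin{prop}\label{p:cone}
If $\nu$ is not screened, then $U_\infty(x)\to1$ as $|x|\to\infty$.
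\end{prop}

\begin{lem}\label{l:liou}
Let $\omega$ propagate and let $V:\Lambda\to[0,1]$ be a stationary solution. Then $V\equiv1$ in each of the following cases:
\begin{itemize}
\item[(a)] $K=\emptyset$, and $V\ge1-\delta_0$ on a half-space $\{\omega\cdot x\ge C\}$;
\item[(b)] (HK2) holds with this $\omega$, and $V\ge1-\delta_0$ outside a finite set.
\end{itemize}
\end{lem}
\begin{proof}
Let $Q_\omega$ be the constant in \eqref{FM} for $\Phi_\omega$. Put $z=\delta_0e^{-\gamma t}$ and $Z=Q_\omega\int_0^tz$. The function
\[
\Phi_\omega(\omega\cdot x+c_\omega t-M-Z)-z
\]
is a sub-solution on $\Z^d$ that tends to $1$ pointwise. In case (a) it lies below $V$ at $t=0$ if $M$ is large.

In case (b) we replace $\omega\cdot x$ by $|\omega\cdot x-s|$, as in \cite[\S7]{HHV}. The result is the maximum of two sub-solutions on $\Z^d$. By (HK2), each term deleted in passing from $\Delta$ to $\Delta_\Lambda$ is nonpositive, so it is also a sub-solution on $\Lambda$. Again it lies below $V$ at $t=0$ for large $M$.
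\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cone}]
Let $B=\{x\in\Lambda:U_\infty(x)<1-\delta_0\}$. If $B$ is finite, every limit of translates $U_\infty(x_j+\cdot)$ with $|x_j|\to\infty$ equals $1$ by Lemma \ref{l:liou}(a), and we are done.

Suppose that $B$ is infinite. The set $\mathcal C_0=\{\omega\in\R^d:\sup_B\omega\cdot x<\infty\}$ is a convex cone containing $\nu$. If $\tau$ is a limit of $x/|x|$ as $x\to\infty$ in $B$, then $\omega\cdot\tau\le0$ on $\mathcal C_0$. So the closure $\mathcal C$ of $\mathcal C_0$ is not $\R^d$. We show that every unit vector $\omega\in\partial\mathcal C$ is pinned, so that $\nu$ is screened.

Choose $\omega_j\notin\mathcal C_0$ and $\omega_j'\in\mathcal C_0$, both tending to $\omega$. For $\lambda>0$, let $x_{j,\lambda}$ maximize $F(x)=\omega_j\cdot x-\lambda|x|^2$ over $B$. As $\lambda\downarrow0$ the maximum tends to infinity, and so does $|x_{j,\lambda}|$. Once the maximum is positive,
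\[
\lambda|x_{j,\lambda}|^2\le\omega_j\cdot x_{j,\lambda}\le\sup_B\omega_j'\cdot x+|\omega_j-\omega_j'|\,|x_{j,\lambda}| .
\]
We can therefore pick $\lambda_j\to0$ so that $x_j=x_{j,\lambda_j}$ satisfies $|x_j|\to\infty$ and $\lambda_j|x_j|\to0$.

For fixed $x\in\Z^d$ we now have $F(x_j+x)-F(x_j)\to\omega\cdot x$. If $\omega\cdot x>0$, it follows that $x_j+x\notin B$ for large $j$. A subsequence of $U_\infty(x_j+\cdot)$ thus converges to a stationary solution $V$ on $\Z^d$ with $V\ge1-\delta_0$ on $\{\omega\cdot x>0\}$ and $V(0)\le1-\delta_0$. By Lemma \ref{l:liou}(a), $\omega$ does not propagate.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:sharp}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:entire} gives the opening assertions. Item (i) is Proposition \ref{p:cone}, and (iii) is Lemma \ref{l:liou}(b).

For (ii), choose $R$ so large that $K\subset\{|x|\le R-1\}$ and $U_\infty>1-\delta/2$ on $\Omega'$. Then $U\ge1-\delta/2$ on $\Omega'$ from some time $t_0\ge0$ onwards. Proposition \ref{p:relax}(ii) applies by \eqref{local}, and it gives \eqref{rate} after enlarging $C$. The first limit in (ii) follows from \eqref{rate} for large $|x|$, and from $U\to U_\infty$ on finite sets. The second follows from \eqref{rate} for large $t$, and from \eqref{local} for all other $t$.

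For (iv), put $h=2\delta_0(t_2/t)^{m/2}$ for $t\ge t_2$, with $t_2$ large. By (ii) we have $\Phi(\xi)-h\le U$ at $t=t_2$, and also whenever $|x|\ge ct/2$. For $|x|<ct/2$, both $\Phi(\xi)$ and $\Phi(\xi)-h$ lie in $I_1$, so that
\[
\J_\Lambda[\Phi(\xi)-h]\le\Big(\frac m{2t}-5\gamma\Big)h+Ce^{-2\gamma t}\le0 .
\]
Hence $\Phi(\xi)-h\le U$ everywhere. The upper bound follows from \eqref{rate} for $|x|\ge ct/2$, and from $U-\Phi(\xi)\le1-\Phi(ct/2)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
The obstacle is the trace of a compact convex set. Each site of $\Lambda$ is therefore joined to infinity by a coordinate ray in $\Lambda$, and (HK1) holds. Until $N$ is fixed below, all constants are independent of $N$; this includes those in \eqref{local}.

We first bound the advance of the front. Choose $T$ with $U\le\Phi(\xi)+\delta_0$ at $t=-T$. Put $z=\delta_0e^{-\gamma(t+T)}$ and $Z=Q\int_{-T}^tz$. Then $\Phi(\xi+M+Z)+z$ is a super-solution on $\Z^d$. For large $M$ it is at least $1$ on $\partial\Lambda\subset\{\nu\cdot x\ge-2\}$ for all $t\ge-T$. Hence
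\begin{equation}\label{advance}
U\le\Phi(\xi+M_1)+Ce^{-\gamma t},\qquad t\ge0 .
\end{equation}

Next consider the region $\{\nu\cdot x<-1,\ |y|\le N-1\}$ behind the obstacle. By \eqref{local} we have $U\le r_N:=Ce^{-\gamma\sqrt N}$ there at $t=-\sqrt N$. The sites of $\Lambda$ adjacent to this region have $|y|>N-1$. Since $g(r_N)\le0$, comparison gives
\begin{equation}\label{lee}
U\le r_N+e^{L'(t+\sqrt N)-\mu(N-1-|y|)}
\end{equation}
in this region for $t\ge-\sqrt N$, with a suitable $L'$.

For small $\vartheta>0$ there is $f\in C_c^\infty(\nu^\perp)$ with
\[
f\ge-\tfrac12,\qquad\int f<0,\qquad f\ge0\ \text{ for }|Y|\ge1-\vartheta,\qquad
f\ge e^{\kappa(M_1+1)}\ \text{ for }\big||Y|-1\big|\le\vartheta .
\]
Let $w_f$ solve $\Hc w_f=0$ with $w_f(\cdot,1)=f$, and put $w=w_f+\beta w_0$. This function is admissible for every $\beta>0$. For small $\beta$, the quantity $s^{m/2}w(Y,s)$ tends to a negative constant as $s\to\infty$, locally uniformly in $Y$. Choose $r\in(0,1]$ with $\Theta(Y,1)\ge rP(Y,1)$ for $|Y|\ge1-\vartheta$.

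Form $W^+$ with $\eps=1/N$, $t_1=\sqrt N$ and $\rho_1=0$. For large $N$, Lemma \ref{l:barrier}(ii) gives the following.
\begin{itemize}
\item If $\nu\cdot x\ge-2$, $|y|\le N+1$ and $t\ge t_1$, then $W^+\ge\Phi(ct-C)+E/2\ge1$, because $E\ge C^{-1}N^{-5/2}t^{-C}$ there. This covers $\partial\Lambda$.
\item If $\nu\cdot x<-1$, $|y|\le(1-\vartheta)N$ and $t=t_1$, then $U\le2r_N\le E/2\le W^+$ by \eqref{lee}.
\item If $\big||y|-N\big|\le\vartheta N$ and $t=t_1$, then $U\le W^+$ by \eqref{advance}.
\item If $|y|\ge(1+\vartheta)N$ and $t=t_1$, then $U\le\Phi(\xi)+E/2\le W^+$ by \eqref{local}.
\end{itemize}
Fix such an $N$. Then $U\le W^+$ for all $t\ge t_1$.

Let $x(t)$ be a lattice point within distance $\sqrt d$ of $-ct\nu-b(t-t_1)$. At this point $\xi$ and $Y$ are bounded, so $\theta\le-s^{-m/2}/C$ for large $t$. By Lemma \ref{l:barrier}(iii),
\[
W^+=\Phi(\xi+\theta)+O(s^{-(m+1)/2})\le\Phi(\xi)-t^{-m/2}/C
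\]
at $x(t)$ for large $t$. This proves the theorem.
\end{proof}

\section{Shadows}

In this section $d=2$ and $\omega$ is pinned. Each function $\phi_s(x)=\Phi_\omega(\omega\cdot x+s)$ is a stationary solution on $\Z^2$. These solutions are ordered in $s$. If $k\in\Z^2$ and $\omega\cdot k>0$, then $\phi_s(\cdot+k)\ne\phi_s$ because of the limits of $\Phi_\omega$. Strong comparison therefore gives
\begin{equation}\label{strict}
\phi_s(x+k)>\phi_s(x),\qquad x\in\Z^2 .
\end{equation}
Fix $\xi_1\ge1$ so that, for all $s\in[0,1]$, the values of $\phi_s$ outside the strip $S=\{|\omega\cdot x|\le\xi_1\}$ lie within $\delta_0$ of $0$ or $1$. Lemma \ref{l:max}(i) and \eqref{weight} give
\begin{equation}\label{tails}
\phi_s\le Ce^{\mu_0\omega\cdot x},\qquad1-\phi_s\le Ce^{-\mu_0\omega\cdot x}.
\end{equation}

The key step is to make a standing wave into a strict super-solution on $S$, with a margin that decays slowly. No stability is assumed.

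\begin{prop}\label{p:margin}
Let $\mu_*\in(0,\mu_0]$. There are $s\in[0,1]$, $\mu\in(0,\mu_*]$ and $\psi:\Z^2\to\R$ with $|\psi|\le Ce^{-\mu_0|\omega\cdot x|}$ such that, for all small $\eps>0$, the function $v=\phi_s+\eps\psi$ satisfies
\[
\Delta v+g(v)\le\big(C\eps^2-\eps\mathbf 1_S\big)e^{-\mu|x|},\qquad x\ne0 .
\]
\end{prop}

\subsection{A dichotomy for the linearization}

\begin{proof}[Proof of Proposition \ref{p:margin}]
Write $\M_s=\Delta+g'(\phi_s)$. It suffices to find $s$, $\mu$ and a function $h$ with $0\le h\le Ce^{-\mu_0|\omega\cdot x|}$ of one of two types:
\begin{itemize}
\item[(A)] $\M_sh\ge\lambda h$ for $x\ne0$ and some $\lambda>0$, and $h\ge e^{-\mu|x|}/C$ on $S$;
\item[(B)] $\M_sh=-\mathbf 1_Se^{-\mu|x|}$ and $h\le Ce^{-\mu|x|/2}$.
\end{itemize}
Indeed, $\Delta v+g(v)\le\eps\M_s\psi+C\eps^2\psi^2$. In case (B) we take $\psi=h$. In case (A) we take $\psi=-C'h$ with $C'$ large; since $h$ is bounded, the linear term absorbs the quadratic one for small $\eps$.

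\emph{Step 1: an ergodic family.} By lattice symmetry we may assume that $\omega=(\omega_1,\omega_2)$ has $\omega_2\ge|\omega_1|$. Let $T$ be the rotation $s\mapsto s+\omega_1\bmod\omega_2$ of $[0,\omega_2)$. Let $\mathbb P$ be normalized Lebesgue measure if $\omega$ has irrational slope, and the uniform measure on the orbit of $0$ otherwise. In both cases $T$ is invertible and ergodic.

For $j\in\Z$, let $z_j=z_j(s)$ be the lattice point with first coordinate $j$ and $\omega\cdot z_j+s=T^js$. Then $z_0=0$ and $\phi_s(\cdot+z_j)=\phi_{T^js}$. Moreover $z_j\in S$ and $|z_j|=|j|/\omega_2+O(1)$, and every point of $S$ is within bounded distance of some $z_j$.

\emph{Step 2: either (A) holds, or $\M_s\le0$ on $\ell^2$ for $\mathbb P$-almost every $s$.} Suppose first that the slope is irrational. Then $\omega\cdot\Z^2$ is dense, so \eqref{strict} gives $\phi_{s+r}>\phi_s$ for all $r>0$. For all but countably many $s$, the profile $\Phi_\omega$ is continuous at every point $\omega\cdot x+s$. Fix such an $s$ and put
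\[
h_r=\frac{\phi_{s+r}-\phi_s}{\phi_{s+r}(0)-\phi_s(0)}>0 .
\]
This function solves $\Delta h_r+V_rh_r=0$, where the $V_r$ are uniformly bounded and converge pointwise to $g'(\phi_s)$ as $r\downarrow0$. The equation bounds the ratio of $h_r$ at neighbouring sites. A subsequence therefore converges to a positive solution of $\M_sh=0$. For finitely supported $f$ we conclude that
\[
-\langle f,\M_sf\rangle=\sum_{\text{edges }\{x,x'\}}h(x)h(x')\Big(\frac{f(x)}{h(x)}-\frac{f(x')}{h(x')}\Big)^2\ge0 .
\]

Suppose next that the slope is rational. The operators along the orbit of $0$ are translates of $\M_0$. If $\M_0\not\le0$, then on every large square centred at $0$ its principal Dirichlet eigenvalue $\lambda$ is positive. The positive eigenfunction, extended by zero, satisfies $\M_0h_0\ge\lambda h_0$ on $\Z^2$. Sum its translates over $\Z^2\cap\omega^\perp$. The sum is bounded and supported in a strip. It is bounded below on $S$ if the square is large, so it is of type (A).

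From now on we assume that $\M_s\le0$ almost surely.

\emph{Step 3: decay rates.} For $\lambda\in(0,1]$ let $G_\lambda$ be the kernel of $(\lambda-\M_s)^{-1}$. It is symmetric and bounded by $1/\lambda$. Put $D=4+\lambda-g'(\phi_s)$. The adjacency operator satisfies $\Delta+4\le D-\lambda$. Hence $D\ge\lambda$, and the matrix $D^{-1/2}(\Delta+4)D^{-1/2}$, whose entries are nonnegative, has norm less than one. So $G_\lambda(x,x')$ is the sum, over all nearest-neighbour paths from $x$ to $x'$, of the product of $1/D$ over the visits of the path. Define
\[
F_\lambda(x,x')=\frac{G_\lambda(x,x')}{G_\lambda(x',x')},\qquad\D_\lambda=-\log F_\lambda .
\]
Then $F_\lambda(x,x')$ is the same sum over the paths stopped at their first visit to $x'$, with the last factor omitted. It increases as $\lambda\downarrow0$, and it is at least $1/C$ for neighbours.

Cutting paths at their first visit to an intermediate site shows that $\D_\lambda$ satisfies the triangle inequality. Since $\D_\lambda(x,x)=0$, it follows that $|\D_\lambda(x,x')|\le C|x-x'|$, uniformly in $\lambda$. The monotone limit $\D_0=-\log F_0$ inherits both properties. For $\lambda>0$ we also have
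\begin{equation}\label{sym}
\D_\lambda(x,x')-\D_\lambda(x',x)=\log G_\lambda(x',x')-\log G_\lambda(x,x).
\end{equation}
As $1/C\le G_\lambda(x,x)\le1/\lambda$, stationarity gives $\mathbb E\,\D_\lambda(0,z_j)=\mathbb E\,\D_\lambda(z_j,0)$. By bounded convergence this also holds for $\lambda=0$.

Kingman's theorem \cite{King} states that a stationary ergodic subadditive array $X_{i,j}$ with $|X_{i,j}|\le C|i-j|$ satisfies $X_{0,j}/j\to\inf_j\mathbb EX_{0,j}/j$ almost surely. We apply it for $T$ and $T^{-1}$, and for both orders of the arguments of $\D_\lambda$. The four limits agree by stationarity and the symmetry just proved. We can thus fix one $s$ such that, for all $\lambda\in\{0,1,\frac12,\frac13,\dots\}$,
\begin{equation}\label{king}
\D_\lambda(0,x)=\chi_\lambda|x|+o(|x|),\qquad\D_\lambda(x,0)=\chi_\lambda|x|+o(|x|)\qquad(x\in S,\ |x|\to\infty),
\end{equation}
where $\chi_\lambda=\omega_2\inf_{j\ge1}\mathbb E\,\D_\lambda(0,z_j)/j\ge0$. Exchanging two infima shows that $\chi_\lambda\downarrow\chi_0$ as $\lambda\downarrow0$.

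\emph{Step 4: the case $\chi_0=0$.} Choose $\lambda>0$ with $\chi_\lambda<\mu_*$ and put $h=G_\lambda(\cdot,0)$. Then $\M_sh=\lambda h$ for $x\ne0$, and \eqref{king} gives $h\ge e^{-\mu_*|x|}/C$ on $S$. The function $h$ is bounded and satisfies $\Delta h\ge5\gamma h$ outside $S$. Lemma \ref{l:max}(i) gives $h\le Ce^{-\mu_0|\omega\cdot x|}$. So (A) holds with $\mu=\mu_*$.

\emph{Step 5: the case $\chi_0>0$.} Choose $x_*\in S$ with $F_0(0,x_*)F_0(x_*,0)<1$. Let $\widetilde G_\lambda$ be the contribution to $G_\lambda(0,0)$ of the loops that avoid $x_*$. Then
\[
G_\lambda(0,0)=\widetilde G_\lambda+F_\lambda(0,x_*)F_\lambda(x_*,0)\,G_\lambda(0,0).
\]
Appending a fixed self-avoiding path from $0$ to $x_*$ to each such loop shows that $\widetilde G_\lambda\le CF_\lambda(0,x_*)\le C$. So $G_\lambda(0,0)$ stays bounded as $\lambda\downarrow0$. By \eqref{sym}, the monotone limit $G_0$ is finite and
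\[
\log G_0(x,x')=-\D_0(x,x')+\D_0(0,x')-\D_0(x',0)+\log G_0(0,0).
\]
The triangle inequality gives $\D_0(x,x')\ge\D_0(0,x')-\D_0(0,x)$ and $\D_0(x,x')\ge\D_0(x,0)-\D_0(x',0)$. Put $\mu=\min\{\mu_*,\chi_0/2\}$. In view of \eqref{king}, we obtain
\[
G_0(x,x')\le C\exp\Big(-\chi_0\big||x|-|x'|\big|+\frac\mu4\big(|x|+|x'|\big)\Big),\qquad x,x'\in S .
\]
Now set $h_\lambda(x)=\sum_{x'\in S}G_\lambda(x,x')e^{-\mu|x'|}$. Each annulus of unit width contains a bounded number of points of $S$. The last estimate therefore gives $h_\lambda\le Ce^{-\mu|x|/2}$ on $S$, uniformly in $\lambda$.

For $\lambda>0$ the function $h_\lambda$ is bounded and satisfies $\Delta h_\lambda\ge5\gamma h_\lambda$ outside $S$. Lemma \ref{l:max}(i) now bounds it on all of $\Z^2$ by $Ce^{-\mu|x|/2}$ and by $Ce^{-\mu_0|\omega\cdot x|}$, again uniformly in $\lambda$. Its limit as $\lambda\downarrow0$ is of type (B).
\end{proof}

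\subsection{Construction of the wedge}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Theorem \ref{t:main} shows that (a) implies (b) and (c). Suppose that (a) fails. We construct a straight segment for which \eqref{shadow} holds. A segment satisfies (HK1) and (HK2), so (b) and (c) then fail as well.

\emph{Step 1: geometry.} The orbit of a pinned direction under the symmetries of $\Z^2$ consists of pinned directions, so it does not contain $\nu$. Hence $\nu$ is a combination, with positive coefficients, of two adjacent members $\omega,\omega'$ of this orbit. After applying a symmetry we have
\[
\omega=n\cos\alpha+\tau\sin\alpha,\qquad\omega'=n\cos\alpha-\tau\sin\alpha,\qquad0<\alpha\le\pi/4 .
\]
Here $n$ is $e_2$ or $(e_1+e_2)/\sqrt2$, and $\tau$ is a unit vector orthogonal to $n$. The reflection $\mathsf Mx=x-2(\tau\cdot x)\tau$ preserves the lattice.

Put $H=\{x\in\Z^2:n\cdot x<0\}$, and let $\partial H$ consist of its sites with a neighbour outside $H$. Every edge leaving $H$ ends on the line $n^\perp$. The outgoing directions at each site of $\partial H$ are $e_2$ in the first case and $e_1,e_2$ in the second. They all satisfy $\omega\cdot k\ge0$, and at least one does so strictly.

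\emph{Step 2: anchoring one interface.} Apply Proposition \ref{p:margin} with $\mu_*=\frac12\mu_0\sin\alpha$. By \eqref{strict},
\[
f(x)=\sum_{x+k\notin H}\big[\phi_s(x+k)-\phi_s(x)\big]>0,\qquad x\in\partial H .
\]
On $\partial H$ we have $|\omega\cdot x|\ge|x|\sin\alpha-C$, and therefore
\[
\Delta_Hv-\Delta v\le-f(x)+C\eps e^{-2\mu_*|x|}.
\]
Let $\vartheta>0$. The right side is at most $\frac12\vartheta\eps e^{-\mu|x|}$ outside a finite set that does not depend on $\eps$. On that finite set it is negative when $\eps$ is small. Since $0\notin H$, we obtain for small $\eps$
\begin{equation}\label{half}
\Delta_Hv+g(v)\le\eps(\vartheta-\mathbf 1_S)e^{-\mu|x|}\qquad\text{on }H .
\end{equation}
Put $C_g=5\gamma+\max_{[-1,3]}|g'|$ and $\vartheta=\gamma/C_g$. Fix $\eps$ so small that \eqref{half} holds, $\eps|\psi|\le\delta_0$, and $\eps'=\eps/(2C_g)\le\delta_0$.

\emph{Step 3: gluing two interfaces.} Take a lattice point $x_1=R\tau$ with $R$ large, and put $x_2=-x_1$. On $H$ define
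\[
v_1(x)=v(x-x_1),\qquad v_2(x)=v_1(\mathsf Mx),\qquad\varrho_i(x)=e^{-\mu|x-x_i|},\qquad
\widehat V=v_1+v_2+\eps'(\varrho_1+\varrho_2).
\]
By symmetry it suffices to consider $x\in H$ with $\tau\cdot x\ge0$. There we have $|x-x_2|\ge\max\{R,|x-x_1|\}$, so that $\varrho_2\le\varrho_1$. Moreover,
\[
\omega\cdot(\mathsf Mx-x_1)=(n\cdot x)\cos\alpha-(\tau\cdot x+R)\sin\alpha\le-|x-x_2|\sin\alpha .
\]
By \eqref{tails} and the bound on $\psi$, it follows that
\begin{equation}\label{v2}
|v_2|\le Ce^{-2\mu_*|x-x_2|}\le Ce^{-\mu_*R}\varrho_1 .
\end{equation}
Write $\mathbf 1=\mathbf 1_S(x-x_1)$. The mean value theorem gives
\[
g(\widehat V)-g(v_1)-g(v_2)\le(C_g\mathbf 1-5\gamma)\,\eps'(\varrho_1+\varrho_2)+C|v_2| .
\]
Combining this with \eqref{half}, \eqref{v2} and \eqref{weight}, we find
\begin{align*}
\Delta_H\widehat V+g(\widehat V)&\le(\eps\vartheta-4\gamma\eps')(\varrho_1+\varrho_2)+\mathbf 1\big[C_g\eps'(\varrho_1+\varrho_2)-\eps\varrho_1\big]+Ce^{-\mu_*R}\varrho_1\\
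&\le\big(-2\gamma\eps'+Ce^{-\mu_*R}\big)\varrho_1 .
\end{align*}
We fix $R$ so large that the last expression is negative.

As $\tau\cdot x\to\infty$ along $\partial H$, both $|1-v_1|$ and $|v_2|$ are $O(e^{-2\mu_*|x|})=o(\varrho_1)$. Hence there is $N$ such that $\widehat V\ge1$ at all $x\in\partial H$ with $|x|\ge N$. We set
\[
K=\{x\in\Z^2\cap n^\perp:|x|\le N+1\},\qquad
V=\begin{cases}\min\{1,\widehat V\}&\text{on }H,\\1&\text{on }\Lambda\setminus H.\end{cases}
\]
Where $V=1$ we have $\Delta_\Lambda V+g(V)\le0$, because $V\le1$. A site with $V<1$ lies in $H$, and all its neighbours outside $H$ belong to $K$. At such a site $\Delta_\Lambda V=\Delta_HV\le\Delta_H\widehat V$. So $V$ is a stationary super-solution of \eqref{lde}, and $V\ge-2\delta_0$.

\emph{Step 4: comparison.} If $\nu\cdot x$ is large, then so is $\omega\cdot x$ or $\omega'\cdot x$. Hence $V\ge1-3\delta_0$ on a half-plane $\{\nu\cdot x\ge C\}$. Outside this half-plane we have $U\le\delta_0$ for $t\ll0$. Lemma \ref{l:max}(ii) gives $U\le V$ for $t\ll0$, and hence for all $t$.

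Finally, let $\max\{\omega\cdot x,\omega'\cdot x\}\to-\infty$. Then $x$ eventually lies in $H$, and $v_1,v_2,\varrho_1,\varrho_2$ all tend to zero. This proves \eqref{shadow}.
\end{proof}

\section{Discussion}

On $\Z^2$, a moving wave recovers behind every directionally convex obstacle exactly when no direction is pinned. In that case it recovers at the rate $t^{-1/2}$, and this rate is attained. When some direction is pinned, the wave itself remains stable by Theorem \ref{t:stab}, but a finite obstacle can change its fate on an unbounded set.

Three questions are not answered here. First, for $d\ge3$ we have shown that an unbounded shadow requires $\nu$ to be screened, but not the converse. That would involve gluing a continuum of standing waves along a curved cone. Second, Theorem \ref{t:main} reduces complete recovery to the identity $U_\infty\equiv1$, but it does not classify the obstacles for which this identity holds. When it fails, we give no rate for the convergence to $U_\infty$ near $K$. Third, we have not determined the exact shape of a shadow, or the long-time behaviour of the two half-fronts that travel along its sides.

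\end{document}
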